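\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\title{Lattices with the Kneser conditions and a classification of their Cohen--Macaulay rings of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that exactly $41$ lattices of signature $(2,n)$ with the Kneser conditions have a ring of modular forms with characters which is a finite free module over a polynomial ring. We describe these rings by torus invariants and by periods of $K3$ surfaces. The smallest of the lattices is the one studied by Nagano. For $n\geq 6$, we decide the Cohen--Macaulay property for the stable orthogonal group of every even lattice.
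\end{abstract}

\section*{Introduction}

The aim of this paper is to extend the structure theorem of Nagano \cite{N}, which concerns one lattice with the Kneser conditions, to a classification of all such lattices for which a theorem of this kind holds.

Let $A$ be an even lattice of signature $(2,n)$ with $n\geq4$. We write $\rk_p(A)$ for the rank of its bilinear form modulo $p$. The Kneser conditions ask that $A$ contain a vector of norm $-2$, that $\rk_2(A)\geq6$ and that $\rk_3(A)\geq5$. Let $\cD^*$ be a component of $\{Z\in A\otimes\CC\mid (Z,Z)=0,\ (Z,\overline Z)>0\}$, and put $\cD=\cD^*/\CC^*$. Let $\Gamma=\tilde O^+(A)$ be the group of isometries which preserve $\cD^*$ and act trivially on $A^\vee/A$.

\begin{df}
For $\chi\in{\rm Hom}(\Gamma,\CC^*)$, let $\cA_k(\Gamma,\chi)$ be the space of holomorphic functions $F$ on $\cD^*$ with $F(\lambda gZ)=\lambda^{-k}\chi(g)F(Z)$ for $\lambda\in\CC^*$ and $g\in\Gamma$. Put
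$$\cA(\Gamma,\chi)=\bigoplus_k\cA_k(\Gamma,\chi),\qquad \cA(\Gamma)=\bigoplus_\chi\cA(\Gamma,\chi).$$
We say that $A$ has the property {\rm(CM)} if $\cA(\Gamma,{\rm id})$ is Cohen--Macaulay, that is, a finite free module over a graded polynomial subring.
\end{df}

Let $U$ be the hyperbolic plane. For a positive definite even lattice $L$, put $A_L=2U\oplus L(-1)$. Root lattices are positive definite, and $N_8$ is the lattice generated by $8A_1$ and half the sum of its simple roots.

For $L=A_2$, the main theorem of \cite{N} gives free generators of weights $4,6,10,12,18$, and one form of weight $54$ and character $\det$ whose square is a discriminant (see also Dern--Krieg \cite{DK}). Hashimoto--Ueda \cite{HU} and Nagano--Ueda \cite{NU} treated $L=E_8$ and $L=2E_8$. By Wang--Williams \cite{WW1} and Wang \cite{W}, the ring $\cA(\Gamma,{\rm id})$ for $A_L$ is polynomial exactly when $L$ is an irreducible root lattice of rank at most $8$ other than $A_8$. In \cite{WW2}, Wang--Williams determined generators for $26$ reducible root lattices. Our first result is the following.

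\begin{thm}\label{Main}{\rm(see Section 7.3)}

(1) Suppose that $A$ satisfies the Kneser conditions, or contains $2U$, or has $n\geq6$. Then $A$ has {\rm(CM)} if and only if it is one of the $55$ lattices of Table 1.

(2) Suppose that $A$ satisfies the Kneser conditions. Then $\cA(\Gamma)$ is a finite free module over a graded polynomial subring if and only if $A$ is one of the $41$ lattices of types I and II with $L\neq2A_1,3A_1,4A_1$.
\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{cll}
\toprule
Type & $A$ & $L$\\
\midrule
I & $A_L$ & $A_2,\dots,A_7,\ D_4,\dots,D_8,\ E_6,\ E_7$\\
 & & $A_1\oplus X$ \ ($X=A_1,\dots,A_5,D_4,D_5,D_6,E_6,E_7$)\\
 & & $A_2\oplus X$ \ ($X=A_2,A_3,A_4,D_4,D_5,E_6$)\\
 & & $2A_1\oplus X$ \ ($X=A_1,A_2,A_3,D_4$)\\
 & & $2A_3,\ A_3\oplus D_4,\ 2D_4,\ A_1\oplus2A_2,\ 3A_2,\ 4A_1$\\
\midrule
II & $A_L$ & $E_8,\ 2E_8,\ N_8,\ E_8\oplus A_1,\ E_8\oplus E_7$\\
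\midrule
III & $U(a)\oplus U(b)\oplus L(-1)$ & $5A_1$, \ $(a,b)=(1,1),(1,2),(2,2)$\\
 & & $4A_1$, \ $(a,b)=(1,2),(2,2)$\\
 & & $D_4$, \ $(a,b)=(1,2),(2,2),(1,4),(2,4)$\\
 & & $2A_2$, \ $(a,b)=(1,3),(3,3)$\\
\bottomrule
\end{tabular}
\caption{The $39+5+11$ lattices}
\end{table}

Next, we describe the rings. Let $L=L_1\oplus\dots\oplus L_c$ be of type I, with $L_i$ irreducible. For each $i$, take one variable for each entry $d$ in the row of $L_i$ in Table 2. If the entry lies in the column $e$, the variable has index $e$ and weight $12e/c-d$. Let $P$ be the polynomial ring in all these variables and in $t_4,t_6$, of weights $4,6$. The torus
$$T=\{(\lambda_1,\dots,\lambda_c)\in(\CC^*)^c\mid\lambda_1\cdots\lambda_c=1\}$$
fixes $t_4,t_6$ and multiplies a variable of $L_i$ of index $e$ by $\lambda_i^e$. Let $s$ be one more variable. We let $T$ act on $s$ as on the product of all variables of $P$, and the weight of $s$ is $n$ plus the weight of this product.

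\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\toprule
 & $e=1$ & $e=2$ & $e=3$ & $e=4$\\
\midrule
$A_j$ & $0,2,3,\dots,j+1$ & & &\\
$D_j$ & $0,2,4,j$ & $6,8,\dots,2j-2$ & &\\
$E_6$ & $0,2,5$ & $6,8,9$ & $12$ &\\
$E_7$ & $0,2$ & $6,8,10$ & $12,14$ & $18$\\
\bottomrule
\end{tabular}
\caption{The numbers $d$}
\end{table}

\begin{thm}\label{Structure}{\rm(see Section 3)}
Let $A_L$ be of type I.

(1) The graded ring $\cA(\Gamma,{\rm id})$ is isomorphic to $P^T$. In particular, it is defined by binomial relations.

(2) This isomorphism extends to
$$\cA(\Gamma,{\rm id})\oplus\cA(\Gamma,\det)\simeq\big(P[s]/(s^2-\Delta_L)\big)^T,$$
where $\Delta_L\in P$ is a reduced equation of the divisor given by the mirrors of the $(-2)$-vectors. The module $\cA(\Gamma,\det)$ is generated by one form if and only if all $L_i$ have the same Coxeter number.
\end{thm}

Under the Kneser conditions, the left hand side in (2) is $\cA(\Gamma)$. For $L=A_2$ we obtain $P=\CC[t_4,t_6,t_9,t_{10},t_{12}]$, and $s$ has weight $45$, in agreement with \cite{DK,WW1}. The formulas of \cite{N} describe the part of even weight, with $t_{18}=t_9^2$ and $s_{54}=t_9s$. For reducible $L$, Theorem \ref{Structure} supplies all relations for the rings whose generators were found in \cite{WW2}, together with the forms of character $\det$. The rings of type II are given by inverse period mappings (Theorem \ref{K3}).

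Section 1 contains preliminaries. In Sections 2, 3 and 4, we prove (CM) for the lattices of types II, I and III. In Section 5, we show that (CM) produces meromorphic modular forms with prescribed poles, and that this forces spaces of vector-valued cusp forms to vanish. Sections 6 and 7 exclude all other lattices.

\section{Lattices and rings of modular forms}

In this section, we fix notation and collect standard facts.

\subsection{Lattices}

For an even lattice $M$, put $Q(x)=(x,x)/2$. Let $D=D(M)=M^\vee/M$ be the discriminant form, $D^{(p)}$ its $p$-part, and $\tilde O(M)$ the kernel of $O(M)\to O(D)$. Overlattices are always even. We use the following facts (see \cite{Ni,OM}).

\begin{itemize}
\item[(L1)] The signature and $D$ determine the genus. If $M$ is indefinite and $D$ is generated by $\rk M-2$ elements, then $M$ is alone in its genus and $O(M)\to O(D)$ is surjective.
\item[(L2)] An even unimodular $\ZZ_p$-lattice of rank at least $3$ contains $U$. If $A\otimes\ZZ_p$ contains $jU$ for all $p$, where $j\leq2$, then so does $A$, by the Hasse--Minkowski theorem and (L1).
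\item[(L3)] The maximal even lattices in a rational quadratic space form one genus. Their discriminant forms are anisotropic. Over $\ZZ_p$, they are sums of copies of $U$ and an anisotropic lattice.
\item[(L4)] If the coset $\gamma\in D$ represents $m\neq0$ over $\mathbb R$ and over every $\ZZ_p$, then it represents $m$ in some lattice of the genus, for a suitable identification of the discriminant forms.
\end{itemize}

If $A$ contains $2U$ and satisfies the Kneser conditions, then the commutator subgroup of $\Gamma$ is $\Gamma\cap SO(A)$ by \cite{GHS}. So the only characters are ${\rm id}$ and $\det$.

\subsection{The character $\det$}

For $\Gamma'$ of finite index in $O^+(A)$, write $R(\Gamma')=\cA(\Gamma',{\rm id})$. By \cite{BB}, $Y=\Spec R(\Gamma')$ is a normal variety of dimension $n+1$. It is the union of $Y^\circ=\Gamma'\backslash\cD^*$ and a boundary of dimension at most $2$.

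\begin{lem}\label{Basic}
(1) If $R(\Gamma')$ is Cohen--Macaulay and $\Gamma'$ has finite index in $\Gamma''$, then $R(\Gamma'')$ is Cohen--Macaulay. In particular, {\rm(CM)} passes to overlattices.

(2) The module $\cA(\Gamma',\det)$ is the canonical module of $R(\Gamma')$, with the weights raised by $n$.
\end{lem}

\begin{proof}
(1) The trace makes $R(\Gamma'')$ a direct summand of the finite module $R(\Gamma')$. For an overlattice $A'$ of $A$, we have $\tilde O^+(A)\subset\tilde O^+(A')$.

(2) The residue $\Omega$ of $dZ/(Z,Z)$ is a nowhere vanishing $(n+1)$-form on $\cD^*$, homogeneous of degree $n$ and with character $\det$. The forms $F\Omega$ with $F\in\cA(\Gamma',\det)$ are the invariant ones, so they are the regular $(n+1)$-forms on the smooth locus of $Y^\circ$. The boundary has codimension at least $2$.
\end{proof}

\section{Families of elliptic $K3$ surfaces}

In this section, we treat type II. For $L=E_8$, the ring $R(\Gamma)$ is polynomial by \cite{HU}.

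\subsection{Inverse period mappings}

Let $V_j$ be the space of binary forms of degree $j$ in $u=(u_0,u_1)$. Put $G=SL_2(\CC)$ and $V=V_8\oplus V_{12}$. To $(f,g)\in V$ we attach the surface
\begin{equation}\label{Wei}
y^2=x^3+f(u)x+g(u).
\end{equation}
We give $x,f,g$ the weights $2,4,6$. For $\Lambda=A_{2E_8}$, the period mapping induces an isomorphism $R(O^+(\Lambda))\simeq\CC[V]^G$ (\cite[Theorem 7.9]{OO}, \cite[Section 2]{NU}). We consider three families, in which $\ell,\ell_i\in V_1$.

\begin{itemize}
\item[(a)] $y^2=x^3+\ell^3f_5x+\ell^5g_7$. Let $\mathcal Z$ be the affine quotient of $V_1\oplus V_5\oplus V_7$ by $\CC^*$, acting with weights $(1,-3,-5)$.
\item[(b)] $y^2=x(x^2+a_4x+\ell_1\cdots\ell_8)$. Let $\mathcal Z$ be the affine quotient of $V_4\oplus V_1^{8}$ by the rescalings of the $\ell_i$ which preserve their product. Here $a_4$ and $\ell_1\cdots\ell_8$ have weights $2$ and $4$.
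\item[(c)] The surfaces (\ref{Wei}) with a chosen singular point. Let $\mathcal Z$ be the subscheme of the product of $V$ and the total space of $\cO_{\PP^1}(4)$ given by
\begin{equation}\label{Sing}
3x^2+f=0,\qquad x\,\partial_if+\partial_ig=0\quad(i=0,1).
\end{equation}
\end{itemize}

\begin{thm}\label{K3}
Let $L=E_8\oplus A_1$, $N_8$ or $E_8\oplus E_7$, and let $\mathcal Z$ be as in (a), (b) or (c), respectively. The period mapping induces an isomorphism of graded rings $R(\Gamma)\simeq H^0(\mathcal Z,\cO)^G$.
\end{thm}

\begin{proof}
In (a) and (b), $\mathcal Z$ is normal of dimension $15$ and $14$. The map $\mathcal Z\to V$ is finite, because only the vertex lies over $0$. In (c), $\mathcal Z$ is an affine bundle over the total space of $\cO(4)$, so it is smooth and irreducible of dimension $21$. It is proper over $V$, with finite fibres over the $K3$ surfaces. Hence $H^0(\mathcal Z,\cO)^G$ is normal and finite over $\CC[V]^G$, of dimension $12$, $11$ and $18$.

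Let $K(-1)$ be the orthogonal complement of the fibre and the zero section in the N\'eron--Severi lattice of a very general member. The dimension just computed is at most $19-\rk K$. In (a), there is a fibre of type $III^*$, and so $K=E_7$. In (c), we get $K=A_1$ in the same way. In both cases the reducible fibre is unique, so $\mathcal Z\to V$ is generically injective. In (b), we have $K=N_8$ by \cite[Section 4]{vGS}. The $2$-torsion section is unique, and a general fibre of $\mathcal Z\to V$ consists of the orderings of the eight fibres of type $I_2$.

By (L1), the orthogonal complement of $K(-1)$ in $\Lambda$ is $A_L$, and $\Gamma$ is the pointwise stabilizer of $K(-1)$. The restriction map $\CC[V]^G\to R(\Gamma)$ is finite, since its elements of positive weight have no common zero on the Baily--Borel compactification. By dimension, $\Spec R(\Gamma)$ and $\mathcal Z$ have the same image in $\Spec\CC[V]^G$.

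An element of $O^+(\Lambda)$ which maps one very general point of $\cD^*$ to another preserves $K$. So $\Spec R(\Gamma)$ is generically a Galois covering of its image, with group $O(K)/\tilde O(K)$ acting on the markings of $K$. This group is trivial in (a) and (c). In (b) it is the symmetric group permuting the eight fibres. Therefore both rings are the normalization of the same ring in the same field.
\end{proof}

\subsection{The Cohen--Macaulay property}

\begin{prop}\label{TypeII}
The lattices of type II have {\rm(CM)}.
\end{prop}

\begin{proof}
Except in case (c), the ring is the ring of invariants of a reductive group on a vector space, and \cite{HR} applies. In case (c), we push $\cO_{\mathcal Z}$ forward to $V\times\PP^1$. The first equation of (\ref{Sing}) defines a smooth double covering with algebra $\mathcal B=\cO\oplus\cO(-4)x$. The other two give the Koszul resolution
\begin{equation}\label{Koszul}
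0\to\mathcal B(-22)\to V_1\otimes\mathcal B(-11)\to\mathcal B\to\cO_{\mathcal Z}\to0.
\end{equation}

First, we show that $H^1(\mathcal Z,\cO)^G=0$. The image of $\cO\to\cO_{\mathcal Z}$ has no $H^1$, since $H^2$ vanishes on $V\times\PP^1$. The cokernel is the restriction of $\cO(-4)$ to $\{\partial_if=\partial_ig=0\}$. This locus is the vector bundle $(V_6\oplus V_{10})\otimes\cO(-2)$ over $\PP^1$. Hence
$$H^1(\mathcal Z,\cO)=\bigoplus_{j\geq0}{\rm Sym}^j(V_6\oplus V_{10})\otimes H^1(\PP^1,\cO(2j-4))=V_2\oplus V_6\oplus V_{10},$$
which has no invariants.

By a theorem of Van den Bergh (\cite{VdB}, see also \cite{Br}), $(\CC[V]\otimes V_j)^G$ is a maximal Cohen--Macaulay $\CC[V]^G$-module whenever $j+2$ is less than the sum of the positive weights of $V$. Here this sum is $62$, and $\dim\CC[V]^G=19$. For an equivariant sheaf $\mathcal F$, let $d(\mathcal F)$ be the least degree in which the complex $\mathbf R\Gamma(\mathcal F)^G$ has local cohomology at the vertex. Then $d(\mathcal B)\geq19$. The two terms on the left of (\ref{Koszul}) have only $H^1$, and it involves only $V_j$ with $j\leq24$. So they have $d\geq20$, and (\ref{Koszul}) gives $d(\cO_{\mathcal Z})\geq18$. As $H^1(\mathcal Z,\cO)^G=0$, the $18$-dimensional ring $H^0(\mathcal Z,\cO)^G$ has depth $18$.
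\end{proof}

\section{Structure of the rings for root lattices}

In this section, we prove Theorem \ref{Structure}. For a positive definite lattice $L$, put
$$\delta(L)=\max_{\gamma\in D(L)}\ \min_{v\in\gamma+L}(v,v).$$
This number is additive. Its values for $A_j,D_j,E_6,E_7$ are $\lfloor(j+1)^2/4\rfloor/(j+1)$, $j/4$, $4/3$, $3/2$. So the lattices $L$ of type I are exactly the root lattices of rank at least $2$, without a summand $E_8$, such that $\delta(L)\leq2$.

\subsection{Fourier--Jacobi filtration}

Let $\cJ=\bigoplus_e\cJ_e$ be the ring of Weyl invariant weak Jacobi forms for $L$, graded by the index $e$. To a Jacobi form of weight $k$ and index $e$ we give the new weight $k+12e$. For irreducible $L$, Wirthm\"uller \cite{Wi} proved that $\cJ$ is a polynomial ring over $\CC[E_4,E_6]$, on generators of Jacobi weight $-d$ and index $e$ as in Table 2. In each index, the module of weak Jacobi forms for a direct sum is the tensor product over $\CC[E_4,E_6]$ of the modules for the summands \cite{WW3}. Hence $\cJ=P^T$.

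Let $R^e\subset R=R(\Gamma)$ consist of the forms whose Fourier--Jacobi expansion starts in index at least $e$. The $e$-th coefficient of such a form lies in $\eta^{24e}\cJ_e$. For $L$ of type I, Wang--Williams proved that every element of $\eta^{24e}\cJ_e$ occurs (\cite[Theorem 1.4 and the property stated before it]{WW2}). Thus
$$\bigoplus_eR^e/R^{e+1}\simeq\cJ.$$
We shall show that $\cJ$ has no deformation which raises the index, by the method of Schlessinger \cite{Sl}. Write $\cJ=\tilde P/I$, where $\tilde P$ is a polynomial ring graded by weight and index.

\begin{lem}\label{Rigid}
A $\tilde P$-linear map $I\to\cJ$ which raises the index by $d>0$ is the restriction of a derivation $\tilde P\to\cJ$.
\end{lem}

\begin{proof}
Put $W_0=\CC^2\times\prod_i(\CC^{\rk L_i+1}-\{0\})\subset\Spec P$. Let $W\subset W_0$ be the set where, in each factor, the indices of the non-zero coordinates have no common divisor. By Table 2, $W_0-W$ has codimension at least $4$. The torus $T$ acts freely on $W$, and $X^\circ=W/T$ is a smooth open subset of $\Spec\cJ$ whose complement has codimension at least $2$.

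Since $\cJ$ is normal, the normal bundle sequence of $X^\circ$ embeds the cokernel of ${\rm Der}(\tilde P,\cJ)\to{\rm Hom}(I,\cJ)$ into $H^1(X^\circ,\Theta)$. The Euler sequence of $W\to X^\circ$ gives an exact sequence
$$H^1(W,\Theta_W)^T\to H^1(X^\circ,\Theta)\to H^2(W,\cO)^T\otimes{\rm Lie}\,T.$$
By the bound on the codimension, we may replace $W$ by $W_0$ at both ends. By the K\"unneth formula, a multihomogeneous element of $H^j(W_0,\cO)$ with $j>0$ has negative index in some factor. On the other hand, a $T$-invariant class of index $d$ has index $d$ in every factor. For a vector field, the coefficients then have index at least $d$ in every factor. So both ends vanish in index $d$.
\end{proof}

\subsection{Proof of Theorem \ref{Structure}}

Lifting the generators of $\cJ$ gives a weight preserving homomorphism $\phi:\tilde P\to R$. It satisfies $\phi(I_e)\subset R^{e+d}$ for all $e$, with $d=1$. Suppose that this holds for some $d\geq1$. The class of $\phi(x)$ in $\cJ_{e+d}$, for $x\in I_e$, defines a $\tilde P$-linear map $I\to\cJ$. By Lemma \ref{Rigid}, it comes from a derivation, which we may take homogeneous. Subtracting lifts of its values from the images of the generators, we replace $d$ by $d+1$.

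The ideal $I$ is finitely generated, and the filtration is finite in each weight. So $\phi(I)=0$ after finitely many steps. The resulting map $\cJ\to R$ induces the identity on the graded quotients, and is an isomorphism. This proves (1).

The complement of $W$ in $\Spec P$ has codimension at least $2$. Hence the canonical module of $P^T$ is $(P\vartheta)^T$, where $\vartheta$ is the exterior product of the differentials of all variables. By Lemma \ref{Basic} (2), we get $\cA(\Gamma,\det)\simeq(Ps)^T$. The product of two such forms is given by $F\Omega\otimes F'\Omega\mapsto FF'$, that is, by contraction with $\Omega^{-2}$. On $W$ we can write $\Omega^{-2}=\Delta_L\vartheta^{-2}$. This section has simple zeros along the branch divisor of $\cD^*\to Y^\circ$, and no other zeros or poles. The branch divisor comes from the reflections in $\Gamma$, and these are the reflections in $(-2)$-vectors.

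Finally, $(Ps)^T$ is free if and only if $T$ fixes $s$. The sum of the indices in a row of Table 2 is the Coxeter number. This proves (2). \qed

\begin{cor}\label{TypeI}
The lattices of type I have {\rm(CM)}.
\end{cor}

\begin{proof}
Apply \cite{HR} to $P^T$.
\end{proof}

\section{Reflective modular forms}

In this section, we treat type III. We follow the idea of Gritsenko \cite{G} that a reflective form determines the canonical class of the modular variety. Put $X=\Proj R(\Gamma)$. Then (CM) means that $H^i(X,\cO(k))=0$ for $0<i<n$ and all $k$.

\begin{prop}\label{Refl}
Let $n\geq5$. Suppose that there is a cusp form $\Phi$ for $\Gamma$, of weight $w$ and with a character $\chi$ of finite order, whose divisor is the reduced sum of the mirrors of all $(-2)$-vectors.

(1) If $w>n$, then $A$ has {\rm(CM)}.

(2) If $w=n$, then $H^i(X,\cO(k))=0$ for $0<i<n$, unless $(i,k)=(n/2,0)$. In that case its dimension is at most $\binom{n}{n/2}$.
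\end{prop}

\begin{proof}
The group $\Gamma'=\ker(\chi\det)$ contains all $(-2)$-reflections. By taking direct summands, it suffices to prove the assertions for $\Gamma'$. We have $\cA(\Gamma',\det)=\Phi R(\Gamma')$, so $\Phi\Omega$ generates the canonical module.

(1) A compact subset of $\Spec R(\Gamma')$ meets the interior in a subset of $\{(Z,\overline Z)\geq\varepsilon\}$ for some $\varepsilon>0$. The function $|\Phi|^2(Z,\overline Z)^w$ is bounded and $\Gamma'\backslash\cD$ has finite volume. So the integral of $|\Phi\Omega|^2$ over this set is at most a constant times $\int_\varepsilon^\infty t^{n-w-1}dt<\infty$. Hence the singularities are canonical, and therefore Cohen--Macaulay \cite[Theorem 5.22]{KM}.

(2) Now $\Phi$ defines a square integrable $n$-form without zeros on the smooth locus of $X'=\Proj R(\Gamma')$. So $X'$ has canonical singularities and trivial canonical class. If $-\sigma\in\Gamma'$ for a reflection $\sigma$, then $\Phi$ vanishes on its mirror, and so $\sigma$ and $-1$ lie in $\Gamma'$. Hence the non-zero sheaves $\cO(k)$ are the reflexive powers of one ample $\QQ$-Cartier divisorial sheaf. They are Cohen--Macaulay \cite[Corollary 5.25]{KM}. The Kawamata--Viehweg theorem gives the vanishing for $k>0$, and Serre duality gives it for $k<0$.

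The space $H^i(X',\cO)$ is conjugate to the space of holomorphic $i$-forms on a resolution. For $0<i<n/2$, there are no non-zero invariant holomorphic $i$-forms on $\cD$, by the first vanishing theorem of Ma \cite{Ma}. Serre duality settles $i>n/2$. Finally, holomorphic forms on the smooth locus of $X'$ are parallel for a Ricci-flat metric \cite[Theorem A]{GGK}. This gives the bound.
\end{proof}

\begin{prop}\label{TypeIII}
The lattices of type III have {\rm(CM)}.
\end{prop}

\begin{proof}
By Lemma \ref{Basic}, it suffices to treat the four lattices below. We first construct $\Phi$, with the stated weights.
$$\begin{array}{c|cccc}
L,\ (a,b) & 4A_1,\ (2,2) & 5A_1,\ (2,2) & D_4,\ (2,4) & 2A_2,\ (3,3)\\ \hline
n & 6&7&6&6\\
w & 8&7&12&6
\end{array}$$
The first two are $I_{2,n}(2)$, where $I_{2,n}$ is odd unimodular. Borcherds \cite{B1} constructed a form of weight $4$ for $I_{2,10}$ with simple zeros exactly on the mirrors of the $(-1)$-vectors. Its quasi-pullback to $I_{2,n}$ has the required divisor and weight $14-n$.

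The last two have level $N=4$ and $N=3$. Consider the Weil representation of $D(A(-1))$. The zero component of a cusp form of weight $4$ lies in $S_4(\Gamma_0(N))=0$. So there is a form of weight $-2$ for the dual representation with principal part $q^{-1}\mathfrak e_0$ \cite[Theorem 3.1]{B3}. Its Borcherds product \cite[Theorem 13.3]{B2} has the required divisor. By the residue theorem, $-2w$ is the coefficient of $q$ in the zero component of the Eisenstein series with constant term $\mathfrak e_0$. This component has the values $1$ and $-|D|^{-1/2}$ at the cusps $\infty$ and $0$. For $N=4$ it has the value $|D|^{-1}\sum_\gamma e^{4\pi iQ(\gamma)}=1/2$ at the cusp $1/2$. So it equals
$$\tfrac1{30}\big(-3E_4(\tau)+17E_4(2\tau)+16E_4(4\tau)\big)\quad\text{or}\quad\tfrac1{20}\big(-E_4(\tau)+21E_4(3\tau)\big),$$
which gives $w=12$ or $w=6$.

Every isotropic vector lies in $2A^\vee$ in the first three cases, and in $3A^\vee$ in the last. So for a primitive isotropic plane $J$, the determinant of $J^\perp/J$ has absolute value at most $16,32,16,9$. By the values of Hermite's constants, $J^\perp$ contains a $(-2)$-vector. Hence $\Phi$ is a cusp form.

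By Proposition \ref{Refl}, it remains to prove $H^3(X,\cO)=0$ in the last case. Here $A\simeq A'^\vee(3)$ with $A'=A_{2A_2}$, and $O(D)=O_6^-(3)$. By (L1), the simple group $P\Omega_6^-(3)\simeq U_4(3)$ acts on $X$. Its non-trivial representations have dimension at least $21$ \cite{Atlas}, while $\dim H^3(X,\cO)\leq20$. So the commutator subgroup of $O^+(A)=O^+(A')$ acts trivially on $H^3(X,\cO)$. This subgroup contains $\Gamma''=\tilde O^+(A')\cap SO(A')$. Therefore $H^3(X,\cO)$ embeds in $H^3(\Proj R(\Gamma''),\cO)$. The latter space vanishes, because $R(\Gamma'')$ is Cohen--Macaulay by Corollary \ref{TypeI} and Lemma \ref{Basic} (2).
\end{proof}

\section{Necessary conditions}

In this section, we assume that $A$ has (CM). The local rings of $Y=\Spec R(\Gamma)$ have depth $n+1$, and the boundary has dimension at most $2$. So Scheja's extension theorem \cite{Sj} gives
\begin{equation}\label{Van}
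H^i(N\cap Y^\circ,\cO)=0\qquad(0<i<n-2)
\end{equation}
for every Stein open subset $N\subset Y$.

Suppose that $A=U\oplus S$, and let $e_1,e_2$ be the standard basis of $U$. Let $C$ be the positive cone of $S$. We parametrize $\cD$ by $Z(z)=e_2+z-Q(z)e_1$, with $\im z\in C$. If $S=U\oplus L(-1)$, we write $z=(\tau,\mathfrak z,\omega)$ as usual, and $r=\rk L=n-2$.

\subsection{Boundary components}

The following argument is of the kind used by Freitag--Kiehl \cite{FK} and Tsuyumine \cite{Ts}.

\begin{lem}\label{Bdry}
If $A=A_L$, then $\tilde O(L)$ has no non-zero invariant in $\bigwedge^i(L\otimes\CC)$ for $0<i<r$.
\end{lem}

\begin{proof}
Write the points of $\cD^*$ as $\xi Z(z)$. Take a general point of the boundary component $\im\omega=\infty$ of $Y$. It has a basis of neighbourhoods whose parts in $Y^\circ$ are quotients of the sets on which $(\xi,\tau)$ lies in a small polydisc and $Q(\im z)$ is large. The group acting is the semidirect product of the Heisenberg group and $\tilde O(L)$.

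Let $\alpha$ be an invariant alternating $i$-form. Applying $\alpha$ to the vector-valued form $\bar\partial(\im\mathfrak z/\im\tau)$, we obtain an invariant $\bar\partial$-closed $(0,i)$-form. By (\ref{Van}), it is $\bar\partial$ of an invariant form on a smaller neighbourhood. Fix $(\xi,\tau)$ and divide by the Heisenberg group. We obtain a punctured disc bundle $\pi:N'\to E$ over $E=(L\otimes\CC)/(L+\tau L)$, and the class of $\alpha$ in $H^i(E,\cO)$ becomes zero on $N'$. But $\pi$ is a Stein morphism, and averaging over ${\rm Re}\,\omega$ splits $\cO_E\to\pi_*\cO_{N'}$. So $\pi^*$ is injective, and $\alpha=0$.
\end{proof}

\subsection{Meromorphic modular forms}

Fix $\gamma\in D$, a rational number $m>0$ and an integer $k\geq1$. Near $Z_0\in\cD^*$, consider the finite sum
\begin{equation}\label{Polar}
\sum(v,Z)^{-k}\qquad(v\in\gamma+A,\ Q(v)=-m,\ (v,Z_0)=0).
\end{equation}
These sums define an additive Cousin problem on $Y^\circ$. By (\ref{Van}) with $N=Y$ and $i=1$, it has a solution. Averaging against $\lambda^k$ over the circle $|\lambda|=1$, we obtain a meromorphic modular form $F$ of weight $k$ for $\Gamma$ with the polar parts (\ref{Polar}). Poles of this shape are those of the singular additive lift of \cite[Theorem 14.3]{B2}, but we do not know in advance that $F$ is a lift.

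Put $\Sigma=\{\lambda\in\gamma+S\mid Q(\lambda)=-m\}$ and $C_m=\{y\in C\mid Q(y)>m\}$. The set $C_m$ is convex. We call the hyperplanes $\lambda^\perp$, for $\lambda\in\Sigma$, the walls.

Let $v=ae_1+\lambda+be_2$ with $Q(v)=-m$ and $b\neq0$. The equation $(v,Z(z))=0$ means $Q(z-\lambda/b)=-m/b^2$, and this implies $Q(\im z)\leq m$. So the poles of $F$ over $C_m$ lie on $\{(\lambda,z)\in\ZZ\}$ with $\lambda\in\Sigma$. If $y\in C_m$ lies on no wall, then near $\im z=y$ we have an expansion
$$F(Z(z))=\frac{(-2\pi i)^k}{(k-1)!}\sum_{\mu\in S^\vee}c_y(\mu)e^{2\pi i(\mu,z)}.$$
The coefficients are locally constant in $y$, and $c_{gy}(g\mu)=c_y(\mu)$ for $g\in\tilde O^+(S)$.

\begin{lem}\label{Wall}
(1) Let $y$ cross a single wall. Each $\lambda\in\Sigma$ defining this wall adds $\pm j^{k-1}$ to $c_y(j\lambda)$ for all $j\in\ZZ$, where $0^0=1$. The sign is that of $(\lambda,y)$ after the crossing. There are no other changes.

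(2) If $S$ is isotropic, $Q(\mu)<0$ and $(\mu,y)<0$, then $c_y(\mu)=0$.
\end{lem}

\begin{proof}
(1) Near the wall, $F-\sum_\lambda\sum_{a\in\ZZ}(a+(\lambda,z))^{-k}$ is holomorphic. Compare the expansions of $\sum_a(a+t)^{-k}$ for $\im t>0$ and for $\im t<0$, which are given by the Lipschitz formula.

(2) By (1), $c_y(\mu)$ depends only on the sign of $(\mu,y)$. So $c_y(g\mu)=c_y(\mu)$ for all $g\in\tilde O^+(S)$ with $(g\mu,y)<0$. Rational rays are dense in the boundary of $C$, so there is an isotropic $e\in S\cap\overline C$ with $(e,\mu)<0$. For $x\in S\cap e^\perp$, the Eichler transvection $g_x\in\tilde O^+(S)$ satisfies
$$g_x\mu=\mu+(e,\mu)x-(x,\mu)e-Q(x)(e,\mu)e.$$
Thus $(g_x\mu,y)\to-\infty$ as $x\to\infty$ in $e^\perp/e$. The terms of the Fourier series are bounded, so $c_y(\mu)=0$.
\end{proof}

\subsection{Cusp forms for the Weil representation}

Let $A=A_L$. Let $\rho_L$ be the Weil representation on $\CC[D(L)]$ under which $\Theta_L=\sum_{v\in L^\vee}q^{Q(v)}\mathfrak e_{v+L}$ transforms. For $\gamma\in D(L)$, define $m(\gamma)\in(0,1]$ by $m(\gamma)\equiv Q(\gamma)$ modulo $\ZZ$, with the positive definite form of $L$. The next result is an additive counterpart of Bruinier's converse theorem \cite{Bru}.

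\begin{prop}\label{Cusp}
Suppose that $A_L$ has {\rm(CM)}.

(1) For every integer $k\geq1$, there is no non-zero cusp form of weight $r/2+2-k$ for $\rho_L$.

(2) We have $m(\gamma)\geq(r-4)/24$ for all $\gamma$, and $m(\gamma)\geq(r-2)/24$ if $2\gamma\neq0$.
\end{prop}

\begin{proof}
Take $F$ as above, with $m\equiv m(\gamma)$. Write $(\mu,z)=a\tau+(\ell,\mathfrak z)+t\omega$. On a wall with $t\neq0$, we have $Q(\im z)\leq m(\im\tau)^2$. So for bounded $(\tau,\mathfrak z)$ and large $\im\omega$, the polar parts of $F$ do not depend on $\omega$. Therefore
$$\varphi(\tau,\mathfrak z)=\int_0^1F\,e^{-2\pi i\omega}\,d({\rm Re}\,\omega)\qquad(\im\omega\gg0)$$
is holomorphic. It transforms as a Jacobi form of weight $k$ and index $L$.

The coefficients of $\varphi$ are, up to a common factor, the $c_y(\mu)$ with $t=1$ and $(\mu,y)>0$. Such a $\mu$ is primitive. By Lemma \ref{Wall}, for $Q(\mu)<0$ the coefficient is $1_\Sigma(\mu)+(-1)^k1_\Sigma(-\mu)$. So the theta decomposition of $\varphi$ gives a weakly holomorphic form $f$ of weight $k-r/2$ for the dual of $\rho_L$, with principal part $q^{-m}(\mathfrak e_\gamma+(-1)^k\mathfrak e_{-\gamma})$.

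Let $g$ be a cusp form as in (1). It satisfies $g_{-\gamma}=(-1)^kg_\gamma$. The form $\sum_\beta f_\beta g_\beta$ has weight $2$ for $SL_2(\ZZ)$, so its constant term vanishes. This term is twice the coefficient of $q^m$ in $g_\gamma$. As $\gamma$ and $m$ are arbitrary, (1) follows.

For (2), take $m=m(\gamma)$, with $k=2$ or $k=1$. Then $\eta^{24m}f$ is a non-zero holomorphic form with a unitary multiplier. Its weight $k-r/2+12m$ cannot be negative.
\end{proof}

\section{Lattices containing two hyperbolic planes}

In this section, we suppose that $A_L$ has (CM), and we show that it appears in Table 1. By (L1), we may replace $L$ by any lattice in its genus.

\subsection{Rank at most eight}

\begin{lem}\label{Root}
If $L$ is a root lattice of any rank, then $\delta(L)\leq2$ or $L=5A_1$.
\end{lem}

\begin{proof}
Suppose otherwise. Take $v\in L^\vee$, shortest in its coset $\gamma$, with $m=Q(v)-1>0$. We claim that $v$ can be chosen so that $\gamma$ represents $m$ over every $\ZZ_p$. This is clear when $L\otimes\ZZ_p$ contains $U$.

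Since $\delta(L)\leq r/2$, we have $r\geq5$. For odd $p$ we have $\rk_p(L)\geq r/2>2$, so (L2) applies. It also applies to $p=2$ if $L$ has a summand $A_j$ with $j\geq8$ or $D_j$ with $j\geq9$.

In the remaining case, $v$ has at least two non-zero components, and each of them is a fundamental weight. If some summand is not $A_1$, there is a root $x\perp v$. If $L=rA_1$ with $r\geq6$, we obtain such a root by choosing $v$ with exactly five non-zero components. Take a root $\alpha$ with $(v,\alpha)=1$ in a summand not containing $x$. Then $Q(v+x+t\alpha)-m=t^2+t+2$, and this polynomial has a zero in $\ZZ_2$. The claim follows.

By (L4), $\gamma$ represents $m$ in some lattice $L'$ of the genus. Then $\Theta_{L'}-\Theta_L$ is a non-zero cusp form of weight $r/2$. This contradicts Proposition \ref{Cusp}.
\end{proof}

\begin{prop}\label{Small}
If $r\leq8$, then $L$ is of type I, or $L=E_8$, $N_8$ or $5A_1$.
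\end{prop}

\begin{proof}
We first show that $\tilde O(L)$ is the Weyl group of the roots of $L$. Otherwise some $g\in\tilde O(L)$ of prime order $p$ preserves a Weyl chamber. Let $M$ be the orthogonal complement of the fixed lattice of $g$, and put $j=\rk M$. Since $g$ fixes the Weyl vector, $M$ has no roots. The lattice $M^\vee$ is the projection of $L^\vee$, so $(g-1)M^\vee\subset M$. Hence $\det M\leq p^{j/(p-1)}\leq2^j$. Hermite's constant is less than $2$ for $j<8$, and the value $2$ for $j=8$ is attained only by $E_8$. So $L=M=E_8(2)$. Then $\tilde O(L)=\{\pm1\}$, which contradicts Lemma \ref{Bdry} for $i=2$.

By Lemma \ref{Bdry} for $i=1$, the roots generate a sublattice $L_0$ of finite index. If $L\neq L_0$, then $\delta(L_0)\geq4$. We have $\delta(L_0)\leq r/2$, with equality only for $rA_1$. So $L_0=8A_1$ and $L=N_8$. If $L=L_0$, we apply Lemma \ref{Root}.
\end{proof}

\subsection{Rank at least nine}

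As in \cite{BEF}, we begin with maximal lattices.

\begin{lem}\label{Max}
If $r\geq9$ and $L$ is maximal, then $L$ lies in the genus of $E_8\oplus A_1$, $E_8\oplus E_7$ or $2E_8$.
\end{lem}

\begin{proof}
First, let $j=r-8\geq3$. The space $L\otimes\QQ$ contains $E_8\otimes\QQ$, as the codimension is at least $3$. By (L3), we may assume $L=E_8\oplus L_0$. Put $\kappa=j/2$ and $\Theta=\Theta_{L_0}$. Let $E_2$ be the Eisenstein series of weight $2$, and let a prime denote $q\,d/dq$. The operator of Kaneko--Zagier \cite{KZ} gives a cusp form
$$\Theta''-\frac{\kappa+1}{6}E_2\Theta'+\frac{\kappa(\kappa+1)}{12}E_2'\Theta$$
of weight $\kappa+4=r/2$. It vanishes by Proposition \ref{Cusp}. If $L_0$ has $N$ roots, the coefficient of $q\,\mathfrak e_0$ yields $(10-j)N=6j(j+2)$. This excludes $j=3$ and $j\geq10$. For $j=4,\dots,9$ it gives $N=24,42,72,126,240,594$. The largest possible numbers of roots in these ranks are $24,40,72,126,240,242$. So $L_0=D_4,E_6,E_7$ or $E_8$.

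Next, let $r=9$ or $10$. The form $D=D(L)$ is anisotropic of signature $1$ or $2$ modulo $8$, and
\begin{equation}\label{724}
m(\gamma)\geq7/24\qquad\text{if }2\gamma\neq0.
\end{equation}
For $p\geq5$, this excludes the value $1/p$. For $p\geq11$, the least quadratic non-residue is less than $7p/24$: it is $2,2,3$ for $p=11,13,17$, and always less than $\sqrt p+1$. So the possible non-zero odd parts $D^{(p)}$ are the following.
$$\begin{array}{c|ccccc}
\text{form of} & A_2&E_6&2A_2&A_4&A_6\\ \hline
\text{non-zero values} & \frac13&\frac23&\frac13,\frac23&\frac25,\frac35&\frac37,\frac57,\frac67\\[2pt]
\text{signature} &2&6&4&4&6
\end{array}$$
We apply (\ref{724}) to sums of elements from different primary parts.

If $D^{(7)}\neq0$, no other primary part has a value in $[1/4,3/4]$. Every non-zero one has such a value, so the signature is $6$, which is impossible.

If $D^{(5)}\neq0$, no other part has a value in $[1/2,3/4]$. If $D^{(3)}$ takes the value $2/3$, then $D^{(2)}$ does not take the value $1/2$. An anisotropic $2$-group without the value $1/2$ has order at most $2$, and signature $0$ or $\pm1$. In both cases the odd part has signature $4$ or $6$, so these cases are impossible too.

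Hence the odd part is $0$ or $D(A_2)$, and $D^{(2)}$ has signature $1,2$ or $-1,0$, respectively. An anisotropic $2$-group is determined by its signature and by whether its order is a square \cite[Chapter 5]{Sc}. So $D^{(2)}$ is the form of one of
$$\langle2\rangle,\ \langle4\rangle,\ 2\langle2\rangle,\ \langle2\rangle\oplus\langle4\rangle;\qquad\langle-2\rangle,\ \langle-4\rangle,\ 0,\ \langle-2\rangle\oplus\langle4\rangle.$$
A summand $\langle4\rangle$ gives the value $1/8$. Together with $D(A_2)$, the forms of $\langle-2\rangle$ and $\langle-4\rangle$ give $1/12$ and $5/24$. So we may assume $L=E_8\oplus L_0$ with $L_0=A_1,2A_1$ or $A_2$.

Finally, the theta series of $L_0$ with a harmonic polynomial of degree $d$, where $1\leq d\leq5$, is a cusp form of weight $r/2-4+d$. It vanishes by Proposition \ref{Cusp}. So the shortest vectors of a non-zero coset of $L_0$ form a spherical $5$-design. In dimension $j\geq2$, such a design has at least $j(j+1)$ points \cite{DGS}. But $2A_1,A_2,D_4,E_6$ have cosets with $2,3,8,27$ shortest vectors. So $L_0=A_1,E_7$ or $E_8$.
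\end{proof}

\begin{prop}\label{Large}
If $r\geq9$, then $L$ is maximal. Hence $A_L$ is of type II.
\end{prop}

\begin{proof}
Otherwise, by Lemma \ref{Basic}, we may assume that $L$ has prime index $p$ in a lattice $L'$ as in Lemma \ref{Max}. Let $h$ generate $L'/L\subset D(L)$.

Let $r=9$. The elements $\gamma$ of $L'^\vee/L$ outside $L'/L$ have $m(\gamma)=1/4$, so they have order $2$ by (\ref{724}). Thus $p=2$, and such a $\gamma$ spans an orthogonal summand of $D(L)$. Its complement has order $4$ and contains the isotropic element $h$. So $L$ lies in the genus of $D_8\oplus A_1$ or $E_7\oplus2A_1$.

Let $r=15$ or $16$. Take $\gamma$ with $(\gamma,h)\equiv1/p$. Adding a multiple of $h$, we may assume $m(\gamma)\leq1/p$. Proposition \ref{Cusp} (2) forces $p=2$, $2\gamma=0$ and $m(\gamma)=1/2$. Then $\gamma$ and $h$ span a summand $D(D_8)$. So $L$ lies in the genus of $D_8\oplus E_7$ or $D_{16}$.

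These four root lattices have $\delta>2$, contrary to Lemma \ref{Root}.
\end{proof}

\section{Lattices without two hyperbolic planes}

In this section, $A$ has (CM) and does not contain $2U$. Let $\hat A$ be maximal among the overlattices of $A$ which do not contain $2U$. It has (CM). By (L2), (L3) and Section 6, one of the following holds for some prime $p$ with $\rk_p(\hat A)\leq4$.

\begin{itemize}
\item[($\alpha$)] $\hat A$ is a maximal lattice, $n=4$, and $\hat A\otimes\QQ_p$ has Witt index $1$.
\item[($\beta$)] $\hat A$ has index $p$ in a lattice $A_L$ of Table 1, and $\hat A\otimes\ZZ_p$ does not contain $2U$. Passing to index $p$ lowers $\rk_p$ by at most $2$, so $\rk_p(L)\leq2$.
\end{itemize}

We write $B$ for the anisotropic even unimodular $\ZZ_p$-lattice of rank $2$.

\subsection{Dimension at least six}

\begin{prop}\label{Six}
If $n\geq6$, then $A$ is of type III.
\end{prop}

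\begin{proof}
We are in case ($\beta$). By Table 1, $L$ is one of $2A_2$, $D_4$, $4A_1$, $5A_1$, $N_8$, or else $p=2$, $\rk_2(L)=2$ and $L$ has a summand $A_1$.

In the last case, $\rk_2(\hat A)=4$. So the image of $\hat A$ in $A_L/2A_L$ contains the radical, and the summand $\langle-2\rangle$ lies in $\hat A$. Since $B\oplus\langle-2\rangle$ contains $U$, the lattice $\hat A\otimes\ZZ_2$ contains $2U$, a contradiction. If $L=N_8$, then $D(\hat A)$ has order $2^8$ and needs eight generators. By the classification of $2$-elementary lattices \cite[Theorem 3.6.2]{Ni}, $\hat A$ is $A_{E_8(2)}$ or $A_{8A_1}$, again a contradiction.

For a primitive isotropic plane $J\subset A$, put $L_J=(J^\perp/J)(-1)$. The overlattice $A+(J_\QQ\cap A^\vee)$ is isomorphic to $A_{L_J}$. So $L_J$ occurs in Table 1 and is rationally equivalent to $L$. Hence either all $L_J$ are $2A_2$, or they all lie in $\{D_4,4A_1\}$, or they all lie in $\{A_1\oplus D_4,5A_1\}$. As $n\geq6$, every $v\in A^\vee$ of negative norm is orthogonal to some $J$, and then $-Q(v)\in Q(L_J^\vee)$. So $Q(A^\vee)\subset\frac13\ZZ$ in the first case, and $Q(A^\vee)\subset\frac14\ZZ$ in the others.

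In the first case, $D(A)\simeq(\ZZ/3)^a$ with $a$ even. We have $a\neq0,8$, since there is no even unimodular lattice of signature $(2,6)$. The number $a$ and the signature determine the discriminant form. By (L1), $A$ is in Table 1.

In the other cases, $A\otimes\ZZ_2=M_0\oplus M_1(2)\oplus M_2(4)$, with $M_i$ unimodular and $M_0,M_2$ even. If $M_2=0$, then $A$ is $2$-elementary. By \cite[Theorem 3.6.2]{Ni}, such lattices with $n=6,7$ which do not contain $2U$ are those of type III with $b=2$.

Let $M_2\neq0$. Take any splitting $A\otimes\ZZ_2=H(4)\oplus M$, with $H$ even unimodular of rank $2$. If $M$ contained an isotropic plane, weak approximation would give a $J$ such that $L_J$ is not $2$-elementary. So $M$ has Witt index $1$. This forces $n=6$, and $H=U$ by comparing determinants. There are isomorphisms $2U\simeq2B$ and $U(4)\oplus\langle2\epsilon\rangle\simeq B(4)\oplus\langle10\epsilon\rangle$ for units $\epsilon$. Since $H$ is never $B$, we get that $M_2=U$ and that $M_1$ is even. Then $M$ is $U\oplus B\oplus B(2)$ or $U(2)\oplus B\oplus B(2)$. As $D_4(-1)\otimes\ZZ_2\simeq B\oplus B(2)$, the lattice $A$ is of type III with $b=4$.
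\end{proof}

\subsection{The Kneser conditions}

In case ($\alpha$) there are no Fourier--Jacobi expansions. We use instead the constant term of a form of weight $1$. The argument is related to Millson's construction of non-separating hypersurfaces \cite{Mi}.

\begin{lem}\label{Parity}
Suppose that $U\oplus S$ has {\rm(CM)} and that $2\gamma\neq0$. Let $\Sigma$ be as in Section 5.2. Then the parity of $\#\{\lambda\in\Sigma\mid\iota\lambda=-\lambda\}$ is the same for all involutions $\iota\in O^+(S)$ with $\iota\gamma=-\gamma$.
\end{lem}

\begin{proof}
Take $k=1$ and put $h(y)=c_y(0)$. This function is invariant under $\tilde O^+(S)$. By Lemma \ref{Wall}, it increases by $1$ when $(\lambda,y)$ becomes positive for some $\lambda\in\Sigma$. Since $\iota\Sigma=-\Sigma$, the function $h+h\circ\iota$ has no jumps, so it is a constant $c_\iota$. For a second involution we get $h\circ\iota\iota'=h+c_\iota-c_{\iota'}$. A power of $\iota\iota'$ lies in $\tilde O^+(S)$, so $c_\iota=c_{\iota'}$.

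Hence $h(y)-h(\iota y)=2h(y)-c_\iota$ modulo $2$ depends neither on $y$ nor on $\iota$. If $y$ is close to a general fixed point of $\iota$, the walls between $y$ and $\iota y$ are exactly those with $\iota\lambda=-\lambda$.
\end{proof}

\begin{prop}\label{Kneser}
A lattice with the Kneser conditions and {\rm(CM)} contains $2U$.
\end{prop}

\begin{proof}
Suppose not. The conditions on $\rk_2$ and $\rk_3$ pass to $\hat A$, so $p\geq5$. In case ($\beta$), Table 1 leaves only $L=A_2$. Then $\hat A\otimes\ZZ_p=U\oplus B\oplus U(p)$, so $p\equiv2$ modulo $3$ and $\hat A=U\oplus U(p)\oplus A_2(-1)$. In case ($\alpha$), we have $\hat A\otimes\ZZ_p=U\oplus B\oplus B(p)$.

In both cases $\hat A=U\oplus S$, with $S$ of signature $(1,3)$. The group $D=D(S)$ has odd order and two generators, so (L1) applies to $S$. For $l\neq p$, the lattice $S\otimes\ZZ_l$ is maximal of rank $4$, and it represents every non-zero element of $\ZZ_l$. By (L1) and (L4), there is $y\in S$ with $Q(y)=1$. In the same way, every $\gamma\in D^{(p)}$ with $Q(\gamma)\equiv-1/p$ contains a vector $v$ with $Q(v)=-1/p$. The number of these $\gamma$ is $p+1$ in case ($\alpha$) and $p-1$ in case ($\beta$).

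Put $K=S^\vee\cap y^\perp$, with the positive definite form $Q_K=-Q$. Its determinant is $2/|D|$. Let $\nu(\gamma,m)$ be the number of vectors of $K$ in the class $\gamma$ with $Q_K=m$. Write $\sigma_x$ for the reflection in $x$. By Lemma \ref{Parity} for $\iota=-\sigma_y$, the parity of $\nu(\gamma,m)$ does not depend on $y$. By (L1), it is therefore constant on the $O(D)$-orbit of $\gamma$. If $m<1/4$, then $\nu(\gamma,m)\leq1$. So we obtain:
\begin{itemize}
\item[($*$)] If $u\in K$ and $0<Q_K(u)<1/4$, then every class in the $O(D)$-orbit of $u+S$ contains a vector of $K$ of the same norm.
\end{itemize}

For $v$ and $\gamma$ as above, $\sigma_v$ preserves $S$ and sends $\gamma$ to $-\gamma$. Its number in Lemma \ref{Parity} is $1$. So $\nu(\gamma,1/p)$ is odd for each of these $\gamma$. The vectors so obtained are roots of the even ternary lattice $(K\cap p^{-1}S,\ pQ_K)$, whose determinant $2|D|/p$ is divisible by $p$. Root lattices of rank $3$ have determinant $4$, $6$ or $8$. So the root system $\Psi$ of this lattice has rank at most $2$, and at most six elements. It follows that $p=5$, and that $\Psi$ is of type $A_2$ in case ($\alpha$).

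In case ($\beta$), take $y=(1,1,2\alpha)\in U(5)\oplus A_2(-1)$, where $\alpha$ is a root. In a suitable basis of $K$,
$$15Q_K=2x_1^2+5x_1x_2+5x_2^2+3x_3^2.$$
There are four vectors with $Q_K=2/15$. The orbit of their classes has $4\cdot2=8$ elements. This contradicts ($*$).

In case ($\alpha$), write $|D|=25d$. Since $\det S\equiv1$ modulo $4$, we have $d\geq3$. The projection of $K$ to the plane of $\Psi$ lies in the weight lattice. It is not $\ZZ\Psi$, because $K\otimes\ZZ_3$ contains its dual and $\ZZ_3\Psi$ does not. So it is the whole weight lattice, whose six minimal vectors $\varpi$ have $Q_K=1/15$.

If they lie in $K$, put $u=\varpi$. Otherwise $K$ meets the plane in $\ZZ\Psi$, of determinant $3/25$. Then $K$ is generated by $\Psi$ and a vector $u=\varpi+z$, with $z\perp\Psi$ and $Q_K(z)=1/(3d)$. In both situations $Q_K(u)\leq8/45<1/5$. A vector of $K$ of this norm projects to $0$ or to a minimal weight. There are at most two of the first kind, and one over each minimal weight. So there are at most eight in all.

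On the other hand, $5$ divides the denominator of $Q_K(u)$, and $Q_K(u)\notin\frac15\ZZ$. So the class of $u$ has non-zero components both at $5$ and away from $5$. Its orbit has at least $6\cdot2=12$ elements. This contradicts ($*$).
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

The lattices of Table 1 have (CM) by Corollary \ref{TypeI} and Propositions \ref{TypeII} and \ref{TypeIII}. They are distinguished by their ranks and discriminant forms. The converse in (1) follows from Propositions \ref{Small}, \ref{Large}, \ref{Six} and \ref{Kneser}.

For (2), note that $\Gamma$ has finite abelianization. So $\cA(\Gamma)$ is a finite $R(\Gamma)$-module containing $R(\Gamma)$ as a direct summand. If it is Cohen--Macaulay, then $A$ is in Table 1, and the Kneser conditions select the stated $41$ lattices. For these, $\cA(\Gamma)$ is the sum of $R(\Gamma)$ and its canonical module, by Lemma \ref{Basic} (2). Hence it is Cohen--Macaulay. \qed

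\medskip

Two questions are not settled here.

\begin{itemize}
\item For $n=4,5$, we have not classified the lattices which neither satisfy the Kneser conditions nor contain $2U$. Further examples exist there, such as $U\oplus U(2)\oplus A_3(-1)$ \cite{WW4}.
\item Theorem \ref{Structure} determines $\Delta_L$ by its divisor and gives its weight. We have not computed its coefficients, as \cite{N} does for $L=A_2$.
\end{itemize}

\end{document}
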